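\documentclass[10pt,a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,times}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ue}{u_\ep}
\newcommand{\gep}{g_\ep}
\newcommand{\om}{\Omega}
\newcommand{\hd}{\hat d}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\title[A mass conserving Allen-Cahn equation with unprepared data]
{Convergence of a mass conserving Allen-Cahn equation from unprepared data,
with optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the mass conserving Allen-Cahn equation of Brassel and Bretin. Alfaro
and Alifrangis proved its convergence to the volume preserving mean curvature
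flow for initial data prepared to a high order in the small parameter $\ep$. We
remove this assumption. The conservation of the mass selects one level set of a
continuous initial datum, and the solutions converge to the flow starting from
this level set, as long as the flow is smooth. For nondegenerate data, the $L^1$
error at each time $t$ is exactly of order $\ep+e^{-(1-a_*^2)t/\ep^2}$, where
$a_*\in(-1,1)$ is an explicit nonlocal function of the datum. We also prove a
stability theorem for data depending on $\ep$, with a sharp threshold
$\sqrt\ep$, and second order accuracy for the usual hyperbolic tangent data.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\noindent{\bf Setting of the problem.} Let $\om\subset\R^N$, $N\geq2$, be a
smooth bounded connected open set with outer normal $\nu$, and let $\ep>0$ be
small. We are concerned with the problem
\begin{equation}\label{eq}
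\begin{cases}
\partial_t\ue=\Delta\ue+\ep^{-2}F(\ue,a_\ep(t))&\text{in }\om\times(0,\infty),\\
\partial_\nu\ue=0&\text{on }\partial\om\times(0,\infty),\\
\ue(\cdot,0)=\gep&\text{in }\om,
\end{cases}
\end{equation}
where
\begin{equation}\label{def-a}
F(u,a):=(1-u^2)(u-a),\qquad
a_\ep(t):=\frac{\int_\om\ue(1-\ue^2)}{\int_\om(1-\ue^2)}.
\end{equation}
This is the model of Brassel and Bretin \cite{BB} for the potential
$W(u)=\frac14(1-u^2)^2$. The term $a_\ep\sqrt{4W(\ue)}$ is a Lagrange multiplier
which keeps the mass $\int_\om\ue$ constant. The initial data are always
continuous on $\overline\om$, with values in $[-1,1]$, and not identically $1$
or $-1$. The solution is then global, with $|\ue|\leq1$ and $|a_\ep|\leq1$.

As $\ep\to0$, one expects $\ue$ to approach $\pm1$ on the two sides of a
hypersurface $\Gamma_t$ moving by the volume preserving mean curvature flow
\begin{equation}\label{flow}
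V_n=-\kappa+\bar\kappa(t),\qquad
\bar\kappa(t):=\frac1{|\Gamma_t|}\int_{\Gamma_t}\kappa .
\end{equation}
Here $V_n$ is the outer normal velocity and $\kappa$ the sum of the principal
curvatures. We prove this for data which carry no transition layer, and we
determine the exact size of the error.

\medskip

\noindent{\bf Related works and comments.} The closest result is that of Alfaro
and Alifrangis \cite{AA}. They build approximate solutions of order
$k>\max(N,4)$ by matched asymptotic expansions. If $\gep$ has the same mass as
the approximate solution and is $O(\ep^{k-1/2})$ close to it in $L^2$, they show
that this closeness persists while \eqref{flow} is smooth. Their method follows
the work of Chen, Hilhorst and Logak \cite{CHL} on the equation of Rubinstein
and Sternberg \cite{RS}, whose multiplier does not depend on $x$.

Later progress has mostly concerned gradient flows. For the equation of Golovaty
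\cite{Gol}, which conserves a nonlinear function of $u$, Kroemer and Laux
\cite{KL} obtained an $O(\ep)$ rate in $L^1$ when the initial relative energy is
$O(\ep^2)$. Takasao constructed global weak solutions of \eqref{flow} from that
equation for $N=2,3$ \cite{Tak1}, and from a penalized one in all dimensions
\cite{Tak2}. These works start from developed layers. They also rely on an
energy dissipation identity which \eqref{eq} does not have.

For the Allen-Cahn equation without constraint, unprepared data are well
understood. Layers of thickness $O(\ep)$ appear in a time of order
$\ep^2|\ln\ep|$ and then move by mean curvature: see Chen \cite{Che} and Alfaro,
Hilhorst and Matano \cite{AHM}. The proofs use the comparison principle, which
is lost under a mass constraint. For the equation of \cite{RS}, the generation
stage was studied by Hilhorst, Matano, Nguyen and Weber \cite{HMNW}. For
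\eqref{eq} with the diffusion removed, the large time behavior was studied in
\cite{Ngu,HLN}. We know of no earlier convergence result for \eqref{eq} with
unprepared data.

Our approach is to regard $a_\ep$ as a given coefficient, so that comparison
becomes available, and to recover information on $a_\ep$ from the mass. The
barriers have the forms used in \cite{Che,AHM}, but they are driven by the
unknown multiplier. Only its time integral enters the position of the layers; at
the level of the limit flow, this idea appears in the work of Kim and Kwon
\cite{KK}. Two further ingredients are needed. The first is the a priori bound
$1-|a_\ep|\geq c\sqrt\ep$. The second is a conservation law for the equation
without diffusion, expressed through the classical exponential representation of
Cauchy transforms \cite{AD}. It shows that, while the layers form, $a_\ep$
settles at a value $a_*$ which is in general not zero. This value governs the
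generation time.

Like \cite{AA}, we work on a time interval where the limit flow is smooth and
does not meet $\partial\om$. We do not prove convergence past singularities.

\section{Statement of the results}\label{s:results}

\noindent{\bf The limit flow.} Let $\om_0\subset\subset\om$ be a nonempty open
set, possibly disconnected, with smooth boundary $\Gamma_0$. Let
$\Gamma_t=\partial\om_t\subset\subset\om$, $0\leq t\leq T$, be a smooth embedded
solution of \eqref{flow}. Such a solution exists for small $T$ \cite{ES}, and we
allow any $T$ for which it exists. We denote by $d(x,t)$ the signed distance to
$\Gamma_t$, negative in $\om_t$, and set
$$
\tilde u:=\sgn d,\qquad m_0:=\int_\om\tilde u(\cdot,t)=|\om|-2|\om_0|,\qquad
\theta(s):=\tanh(s/\sqrt2).
$$
We write $\|\cdot\|_p$ for the norm of $L^p(\om)$.

\medskip

\noindent{\bf Main results.} We first take $\gep=u_0$ independent of $\ep$, and
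assume that, for some $\xi_*$,
\begin{equation}\label{H}
\{u_0<\xi_*\}=\om_0,\qquad\{u_0=\xi_*\}=\Gamma_0,\qquad\int_\om u_0=m_0 .
\end{equation}
The last condition only serves to select the level. Indeed, for any $u_0$ there
is a level $\xi_*$ such that
$|\{u_0<\xi_*\}|\leq\frac12\int_\om(1-u_0)\leq|\{u_0\leq\xi_*\}|$. Assumption
\eqref{H} asks that this level set be a smooth closed hypersurface separating
the lower values from the higher ones. Note that $|\xi_*|<1$.

\begin{thm}[Convergence for continuous data]\label{th:continuous}
Let $\gep=u_0\in C(\overline\om;[-1,1])$ satisfy \eqref{H}, and let $r>0$. Then,
for $\ep$ small enough,
$$
|\ue-\tilde u|(x,t)\leq\sqrt\ep\qquad\text{whenever }
\ep^{5/4}\leq t\leq T\text{ and }|d(x,t)|\geq r .
$$
\end{thm}

If $u_0$ is $C^2$ and $\nabla u_0\neq0$ on $\Gamma_0$, we define $a_*\in(-1,1)$
and $t_\ep$ by
\begin{equation}\label{a-star}
\tan\frac{\pi a_*}2:=
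\frac{\displaystyle\lim_{r\to0}\int_{|u_0-\xi_*|>r}\frac{1-u_0^2}{u_0-\xi_*}\,dx}
{\displaystyle\pi(1-\xi_*^2)\int_{\Gamma_0}|\nabla u_0|^{-1}},
\qquad t_\ep:=\frac{\ep^2|\ln\ep|}{1-a_*^2}.
\end{equation}
Modifying $u_0$ away from $\Gamma_0$, at constant mass, affects only the
numerator, so that $a_*\ne0$ in general.

\begin{thm}[Optimal error estimate]\label{th:optimal}
Let $\gep=u_0\in C^2(\overline\om;[-1,1])$ satisfy \eqref{H}, with
$\nabla u_0\neq0$ on $\Gamma_0$ and $\partial_\nu u_0=0$ on $\partial\om$. There
are $c,C>0$ such that the following holds for $\ep$ small enough.
\begin{itemize}
\item[(i)] For all $0\leq t\leq T$,
$$
c\Big(\ep+e^{-(1-a_*^2)t/\ep^2}\Big)\leq\|(\ue-\tilde u)(\cdot,t)\|_1
\leq C\Big(\ep+e^{-(1-a_*^2)t/\ep^2}\Big).
$$
\item[(ii)] For all $0\leq t\leq t_\ep$,
$$
|a_\ep(t)-a_*|\leq Ce^{-(1-a_*^2)t/(2\ep^2)}+Ce^{-2(1-a_*^2)(t_\ep-t)/\ep^2}.
$$
\end{itemize}
Moreover, for each $\eta>0$ there is $C_\eta$ such that, for $\ep$ small enough,
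\begin{itemize}
\item[(iii)] $|\ue-\tilde u|(x,t)\leq\eta$ whenever $t_\ep\leq t\leq T$ and
$|d(x,t)|\geq C_\eta\ep$.
\end{itemize}
\end{thm}

By (i), the error cannot be smaller than $c\ep$, and it reaches the order $\ep$
at time $t_\ep+O(\ep^2)$ and not earlier.

We turn to data depending on $\ep$. For $\ell\geq\ep$ we set
$$
\omega(\ell):=\max\big(\ep/\ell,\sqrt\ep\big).
$$

\begin{thm}[Stability]\label{th:stability}
There are $c,C,\ell_0,\ep_0>0$, depending only on $\om$ and on the flow, with
the following property. Let $\ep\leq\ep_0$ and $\ep\leq\ell\leq\ell_0$. If
$$
\|\gep-\tilde u(\cdot,0)\|_1\leq\ell,\qquad
|\gep-\tilde u(\cdot,0)|\leq c\,\omega(\ell)\ \text{ on }\{|d(\cdot,0)|\geq\ell\},
$$
then, for all $\ep^2\leq t\leq T$,
$$
\|(\ue-\tilde u)(\cdot,t)\|_1\leq C\ell,\qquad
|\ue-\tilde u|(\cdot,t)\leq\omega(\ell)\ \text{ on }\{|d(\cdot,t)|\geq C\ell\}.
$$
\end{thm}

Nothing is required of the profile or of the energy of $\gep$. The proof also
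covers the data of \cite{AA}, see Remark \ref{rem:AA}. Our next result concerns
the data used in computations, for which an $O(\ep^2)$ volume error was formally
predicted in \cite{BB}.

\begin{thm}[Second order accuracy]\label{th:second}
Assume that $\|\gep-\theta(d(\cdot,0)/\ep)\|_\infty=O(\ep^2)$. Then, for $\ep$
small enough,
$$
\theta\Big(\frac{d-C\ep^2}\ep\Big)-C\ep^2\leq\ue\leq
\theta\Big(\frac{d+C\ep^2}\ep\Big)+C\ep^2\quad\text{ in }\om\times[0,T].
$$
In particular $\{\ue(\cdot,t)=0\}$ lies within $O(\ep^2)$ of $\Gamma_t$, and
$|\{\ue(\cdot,t)<0\}|=|\om_0|+O(\ep^2)$.
\end{thm}

One might hope that convergence holds as soon as $\gep\to\tilde u(\cdot,0)$ away
from $\Gamma_0$. This is false, and the threshold $\sqrt\ep$ in Theorem
\ref{th:stability} is sharp up to a constant factor.

\begin{prop}[Counterexamples]\label{prop:counter}
{\rm(i)} Let $x_0\in\om\setminus\overline{\om_0}$. There are data such that
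$|\gep-\tilde u(\cdot,0)|\leq C\sqrt\ep$ on $\{|d(\cdot,0)|\geq\ep\}$ and, for
small $\ep$, $\ue(x_0,t)<0$ at some time $t\leq\ep^{3/2}$.

{\rm(ii)} Let $\om_0$ be a ball. There are data converging to
$\tilde u(\cdot,0)$ locally uniformly in $\overline\om\setminus\Gamma_0$ such
that $\liminf_{\ep\to0}\|(\ue-\tilde u)(\cdot,t)\|_1>0$ for all small $t>0$.
\end{prop}

\noindent{\bf Organization of the paper.} Section \ref{s:prelim} gathers
estimates on the multiplier, on the equation without diffusion and on the
geometry. In Section \ref{s:propagation} we study the propagation of layers and
prove Theorem \ref{th:stability}. Their generation is the subject of Sections
\ref{s:generation} and \ref{s:optimal}, where Theorems \ref{th:continuous} and
\ref{th:optimal} are proved. Sections \ref{s:second} and \ref{s:counter} contain
the proofs of Theorem \ref{th:second} and Proposition \ref{prop:counter}.

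\section{Preliminaries}\label{s:prelim}

From now on we write $u$, $a$, $g$ for $\ue$, $a_\ep$, $\gep$, and we assume that
$\ep$ is small. The letters $c,C$ denote positive constants independent of
$\ep$. We set
$$
\cN U:=\partial_tU-\Delta U-\ep^{-2}F(U,a(t)),
$$
where $a$ is always the multiplier of the solution $u$. The operator $\cN$ is
local and obeys the comparison principle. We shall use that, for $|a|\leq1$,
\begin{equation}\label{Fu}
F_u(v,a)=1-3v^2+2av\leq(1-|v|)(1+3|v|)-2(1-|a|)|v| ,
\end{equation}
that $|F_u|\leq4$ for $|v|\leq1$, and that $|F_{uu}|\leq14$ for $|v|\leq2$.

The Neumann heat semigroup $e^{t\Delta}$ is positive and preserves constants and
integrals. For $0<t\leq1$ its kernel is at most $Ct^{-N/2}e^{-|x-y|^2/(Ct)}$
\cite{Dav}, and $\|\nabla e^{t\Delta}\phi\|_\infty\leq Ct^{-1/2}\|\phi\|_\infty$.
Hence Duhamel's formula on $[t-\ep^2,t]$ gives
\begin{equation}\label{gradient}
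|\nabla u|\leq C/\ep\quad\text{ for }t\geq\ep^2 .
\end{equation}

\subsection{The multiplier stays away from $\pm1$}
Let $m:=\int_\om u$ and $B(t):=\int_\om(1-u^2)$. Observe that
\begin{equation}\label{B}
B\leq2\|u-\tilde u\|_1,\qquad
B'=2\int_\om|\nabla u|^2-\frac2{\ep^2}\int_\om uF(u,a)\geq-\frac{4B}{\ep^2}.
\end{equation}

\begin{lem}[Bounds on the multiplier]\label{lem:a}
We have $1-|a|\geq B/(2|\om|)$ for all $t\geq0$. If $|m|\leq|\om|-m_1$ with
$m_1>0$, there is $c_1=c_1(\om,m_1)\in(0,1]$ such that, for $t\geq\ep^2$,
$$
B\geq c_1\ep,\qquad1-|a|\geq c_1\max\big(\ep/B,\sqrt\ep\big).
$$
\end{lem}

\begin{proof}
By the Cauchy-Schwarz inequality, $a^2B\leq\int u^2(1-u^2)=B-\int(1-u^2)^2$, so
$$
1-|a|\geq\frac{1-a^2}2\geq\frac1{2B}\int_\om(1-u^2)^2\geq\frac B{2|\om|}.
$$
Since $\max(\ep/B,B)\geq\sqrt\ep$, it remains to prove
$\int(1-u^2)^2\geq c\ep$ for $t\geq\ep^2$. This is clear if $B\geq m_1/4$.
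Otherwise, the inequalities
$m_1\leq\int(1\pm u)\leq2|\{\pm u\geq\frac12\}|+2B$ show that both sets
$\{\pm u\geq\frac12\}$ have measure at least $m_1/4$. We apply the Poincar\'e
inequality in $W^{1,1}(\om)$ to the truncation of $u$ at the levels
$\pm\frac12$. With \eqref{gradient}, this gives
$c\leq C\ep^{-1}|\{|u|<\frac12\}|\leq C\ep^{-1}\int(1-u^2)^2$.
\end{proof}

\subsection{The equation without diffusion}\label{ss:ode}
In connection with this equation we use the time $\tau=t/\ep^2$, and we view $a$
and $u$ as functions of $\tau$. For $|\xi|\leq2$, let $Y(\tau,\xi)$ solve
$$
Y_\tau=F(Y,a(\tau)),\qquad Y(0,\xi)=\xi .
$$
It is smooth and increasing in $\xi$, with $|Y|\leq2$ and $Y(\tau,\pm1)=\pm1$.
For $|\xi|<1$, the function $Z:=\artanh Y$ satisfies $Z_\tau=Y-a$. If
$-1<Y_1<Y_2<1$ are two solutions, then $D:=Z_2-Z_1$ is increasing, since
\begin{equation}\label{D}
D_\tau=Y_2-Y_1=(1-Y_1Y_2)\tanh D .
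\end{equation}

\begin{lem}[Separation of trajectories]\label{lem:separation}
If $1+Y_1\geq\eta>0$ on $[0,\tau]$, then
$$
\int_0^\tau(1-Y_2)\leq\frac2{\eta^2\tanh D(0)}.
$$
\end{lem}

\begin{proof}
From $e^{-2Z}=(1-Y)/(1+Y)$ we get $1-Y_2\leq\frac2\eta(1-Y_1)e^{-2D}$. Also
$1-Y_1\leq\frac2\eta(1-|Y_1|)\leq\frac2\eta(1-Y_1Y_2)$. By \eqref{D},
$1-Y_2\leq4\eta^{-2}e^{-2D}D_\tau/\tanh D(0)$, which we integrate.
\end{proof}

\begin{lem}[Locality]\label{lem:local}
Let $|\xi|\leq1$. If $g(y)\leq\xi$ for $|y-x|\leq r$ then, for
$0<\tau\leq\ep^{-2}$,
$$
u(x,\tau)\leq Y(\tau,\xi)+C\exp\Big(4\tau-\frac{r^2}{C\ep^2\tau}\Big).
$$
The symmetric lower bound holds if $g(y)\geq\xi$ for $|y-x|\leq r$.
\end{lem}

\begin{proof}
Since $|F_u|\leq4$, we have $u-Y\leq e^{4\tau}e^{t\Delta}(g-\xi)_+$. We conclude
by the bound on the kernel.
\end{proof}

\subsection{Geometrical preliminaries}
We fix a small $d_0>0$ and a smooth truncation $\hd$ of $d$. It equals $d$ where
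$|d|\leq d_0$, it has the sign of $d$ and satisfies $|\hd|\geq d_0$ elsewhere,
and it is constant near $\partial\om$. On $\Gamma_t$ we have $d_t=-V_n$ and
$\Delta d=\kappa$. Hence, by \eqref{flow}, there is a smooth $b(x,t)$ such that
\begin{equation}\label{b}
\hd_t-\Delta\hd+\bar\kappa=b\,\hd\quad\text{ in }\overline\om\times[0,T].
\end{equation}
Near $\partial\om$, the function $b$ does not depend on $x$.

The area of $\{d(\cdot,t)=r\}$ is Lipschitz in $r$ and bounded below for
$|r|\leq d_0$. The functions $\theta-\sgn$ and $F(\theta,0)$ are odd and decay
exponentially. Therefore, for $|h|\leq d_0/2$, the coarea formula gives
\begin{equation}\label{coarea}
\begin{gathered}
\int_\om\theta\Big(\frac{\hd-h}\ep\Big)=m_0-2\int_0^h|\{d=r\}|\,dr+O(\ep^2),
\qquad\int_\om F\Big(\theta\Big(\frac\hd\ep\Big),0\Big)=O(\ep^2),\\
\Big\|\theta\Big(\frac{\hd-h}\ep\Big)-\theta\Big(\frac\hd\ep\Big)\Big\|_1\leq C|h|,
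\qquad\Big\|\theta\Big(\frac\hd\ep\Big)-\tilde u\Big\|_1\leq C\ep .
\end{gathered}
\end{equation}

\begin{lem}[The mass controls the shift]\label{lem:mass}
Let $p\geq0$ and $\mu$ be numbers with $|\mu|+p\leq d_0/2$, and let
$\phi\geq0$. Assume that, at some time $t\in[0,T]$,
$$
\theta\Big(\frac{\hd-\mu-p}\ep\Big)-\phi\leq u\leq
\theta\Big(\frac{\hd-\mu+p}\ep\Big)+\phi\quad\text{ in }\om .
$$
Then
$$
|\mu|\leq p+C\big(|m-m_0|+\|\phi\|_1+\ep^2\big),\qquad
\|u-\theta(\hd/\ep)\|_1\leq C\big(|\mu|+p+\|\phi\|_1\big).
$$
\end{lem}

\begin{proof}
If $\mu>p$, integrating the upper bound yields
$m\leq m_0-c(\mu-p)+C\ep^2+\|\phi\|_1$. If $\mu<-p$ we use the lower bound. The
second estimate follows directly from \eqref{coarea}.
\end{proof}

\section{Propagation of the layers}\label{s:propagation}

The goal of this section is the following statement, from which Theorems
\ref{th:continuous}, \ref{th:optimal} and \ref{th:stability} will be deduced.

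\begin{prop}[Propagation]\label{prop:propagation}
There are $c_0,C_0,\ell_1,\ep_1>0$, depending only on $\om$ and on the flow,
with the following property. Let $\ep\leq\ep_1$, $\ep\leq\ell\leq\ell_1$ and
$\ep^2\leq t_0\leq T$. Assume that, at time $t_0$,
\begin{equation}\label{hyp}
\|u-\tilde u\|_1\leq\ell,\qquad
|u-\tilde u|\leq c_0\,\omega(\ell)\ \text{ on }\{|d|\geq\ell\}.
\end{equation}
Then, at all times $t\in[t_0,T]$, we have $\|u-\tilde u\|_1\leq C_0\ell$, and
$|u-\tilde u|\leq\omega(\ell)$ on $\{|d|\geq C_0\ell\}$.
\end{prop}

\subsection{Two computations}
Given $t_0$ and a $C^1$ function $p(t)\geq0$, we define
\begin{equation}\label{mu}
\mu(t):=\int_{t_0}^t\Big(\frac{\sqrt2\,a}\ep-\bar\kappa\Big),\qquad
s=s_\pm:=\frac{\hd-\mu\pm p}\ep .
\end{equation}
Since $1-\theta^2=\sqrt2\,\theta'$, we have
$\theta''+F(\theta,a)=-\sqrt2\,a\theta'$. Together with \eqref{b}, this gives
\begin{equation}\label{Ntheta}
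\cN\theta(s)=\frac{\theta'(s)}\ep\big(b\,\hd\pm p'\big)
+\frac{\theta''(s)}{\ep^2}\big(1-|\nabla\hd|^2\big).
\end{equation}
The multiplier has cancelled exactly. The last term vanishes where
$|d|\leq d_0$, so it is $O(\ep)$ as long as $|\mu|+p\leq d_0/2$.

Next, let $0<\delta\leq1$ and $|a|\leq1-\delta$. By \eqref{Fu},
$F_u(\theta,a)\leq3(1-\theta^2)-2\delta\leq5\theta'-2\delta$. Taylor's formula
then yields
\begin{equation}\label{Fq}
\pm\big(F(\theta\pm q,a)-F(\theta,a)\big)\leq q(5\theta'-\delta)
\quad\text{ for }0\leq q\leq\delta/7 .
\end{equation}

\subsection{Proof of Proposition \ref{prop:propagation}}
By \eqref{hyp}, $|m-m_0|\leq\ell$. Hence, for $\ell_1$ small, Lemma \ref{lem:a}
holds with a fixed $c_1$. Let $K\geq2$ be a constant to be chosen; in this proof,
$C$ does not depend on $K$. We require $(K+2)\ell_1\leq d_0/2$ and set
$$
\delta:=c_1\max\Big(\frac\ep{2K\ell},\sqrt\ep\Big),\qquad
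\eta:=\frac\delta{16},\qquad c_0:=\frac{c_1}{32K},
$$
so that $c_0\,\omega(\ell)\leq\eta$. Let $L:=\ln(C_1/\delta)$, where $C_1$ is a
constant so large that
$$
2e^{-L}\leq\eta,\qquad\|b\|_\infty|s|\theta'(s)\leq\delta/2\ \text{ for }|s|\geq L .
$$
Note that $\ep L\leq C\ep\ln K+\ep\ln(\ell/\ep)\leq C\ell\ln K$.

\medskip

\noindent{\bf The barriers.} We define
$$
q_0:=\min\big(1-|u(\cdot,t_0)|,\eta\big)+\eta\,e^{-(|\hd(\cdot,t_0)|-\ell)_+/\ep},
\qquad q:=e^{-\delta(t-t_0)/\ep^2}e^{(t-t_0)\Delta}q_0+\ep^2 .
$$
Then $q_t-\Delta q+\delta\ep^{-2}q=\delta$ and
\begin{equation}\label{q}
0<q\leq\frac\delta7,\qquad\|q(\cdot,t)\|_1\leq C\ell,\qquad
\frac1\ep\int_{t_0}^T\|q(\cdot,t)\|_\infty\,dt\leq C\ep .
\end{equation}
Let $p$ solve
\begin{equation}\label{p}
p'=\|b\|_\infty\big(|\mu|+p+\ep L\big)+\frac5\ep\|q(\cdot,t)\|_\infty,\qquad
p(t_0)=\ell+\ep L .
\end{equation}
The functions $U^\pm:=\theta(s_\pm)\pm q$ satisfy the Neumann condition.

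At time $t_0$ we have $u\leq U^+$. Indeed, where $d\leq-\ell$, \eqref{hyp} gives
$u\leq-1+q_0$. Where $d>-\ell$, we have
$1-\theta(s_+)\leq2e^{-s_+}\leq\eta\,e^{-(\hd+\ell)/\ep}\leq q_0$, so that
$U^+\geq1$. In the same way $U^-\leq u$ at time $t_0$.

\medskip

\noindent{\bf The continuity argument.} For $K$ large, $p(t_0)<K\ell$. Let
$[t_0,t_1]\subset[t_0,T]$ be the largest interval on which
\begin{equation}\label{boot}
\|u-\tilde u\|_1\leq K\ell,\qquad|\mu|+p\leq K\ell .
\end{equation}
On this interval $B\leq2K\ell$, so $|a|\leq1-\delta$ by Lemma \ref{lem:a}. We
combine \eqref{Ntheta}, \eqref{Fq} and $|\hd|\leq|\mu|+p+\ep|s|$ to get
\begin{align*}
\pm\cN U^\pm&\geq\frac{\theta'(s)}\ep\Big(p'-\|b\|_\infty\big(|\mu|+p+\ep|s|\big)
-\frac{5q}\ep\Big)+\delta-C\ep\\
&\geq\|b\|_\infty(L-|s|)\theta'(s)+\delta-C\ep\ \geq\ \frac\delta2-C\ep\ \geq\ 0,
\end{align*}
since $\delta\geq c_1\sqrt\ep$. Thus $U^-\leq u\leq U^+$ on $[t_0,t_1]$.

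Lemma \ref{lem:mass} and \eqref{q} now give $|\mu|\leq p+C\ell$. Inserting this
into \eqref{p} and using Gronwall's lemma, we find $|\mu|+p\leq C\ell\ln K$.
Then Lemma \ref{lem:mass} and \eqref{coarea} give
$\|u-\tilde u\|_1\leq C\ell\ln K$. We fix $K$ such that $C\ln K<K$. Both
inequalities in \eqref{boot} are then strict, and so $t_1=T$. Finally, where
$|d|\geq(K+2)\ell$, the barriers yield
$|u-\tilde u|\leq\delta/7+2e^{-2\ell/\ep}\leq\omega(\ell)$. \qed

\subsection{Proof of Theorem \ref{th:stability}}
Since $|a|\leq1$, we have $(\partial_t-\Delta)(1\pm u)\leq\ep^{-2}(1\pm u)$. We
use $1-u$ outside $\om_0$ and $1+u$ inside. By the bound on the heat kernel,
\begin{equation}\label{short}
|u(\cdot,\ep^2)-\tilde u(\cdot,0)|\leq
3\,e^{\ep^2\Delta}|g-\tilde u(\cdot,0)|+Ce^{-d(\cdot,0)^2/(C\ep^2)}.
\end{equation}
Also $|d(\cdot,\ep^2)-d(\cdot,0)|\leq C\ep^2$. Let $c$ be the constant in the
statement and let $M$ be large. At time $\ep^2$ we obtain
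$\|u-\tilde u\|_1\leq C\ell\leq M\ell$ and, on $\{|d|\geq M\ell\}$,
$$
|u-\tilde u|\leq3c\,\omega(\ell)+Ce^{-(M\ell/\ep)^2/C}
\leq3cM\omega(M\ell)+\frac{c_0}2\,\frac\ep{M\ell}.
$$
With $c:=c_0/(6M)$ and $\ell_0:=\ell_1/M$, Proposition \ref{prop:propagation}
applies with $t_0=\ep^2$ and $M\ell$ in place of $\ell$. \qed

\begin{rem}\label{rem:AA}
The data of \cite{AA} have the form $\theta(d(\cdot,0)/\ep)+O(\ep^2)+\phi_\ep$
with $\|\phi_\ep\|_2=O(\ep^{k-1/2})$ and $k\geq N+1$. The contribution of
$\phi_\ep$ to \eqref{short} is uniformly $O(\ep^{k-1/2-N/2})=o(\sqrt\ep)$. The
above proof therefore applies to them, with $\ell$ a large multiple of $\ep$.
\end{rem}

\section{Generation of the layers}\label{s:generation}

In this section $g=u_0$ is continuous and satisfies \eqref{H}. For each fixed
$r>0$, the error term in Lemma \ref{lem:local} is at most $\ep^2$ when
$\tau\leq\ep^{-3/4}$ and $\ep$ is small.

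\begin{lem}[The mass selects the level $\xi_*$]\label{lem:select}
For each $h>0$ there is $C_h$ such that the following holds for $\ep$ small. If
$|\xi|\leq1$ and $|\xi-\xi_*|\geq h$, then $v:=|Y(\cdot,\xi)-\sgn(\xi-\xi_*)|$
satisfies, for $0\leq\tau\leq\ep^{-3/4}$,
$$
\int_0^\tau v\leq C_h,\qquad v(\tau)\leq\frac{C_h}{1+\tau},\qquad
v(\tau)\leq C_h\exp\Big(-2\int_0^\tau(1-|a|)\Big).
$$
\end{lem}

\begin{proof}
By symmetry and monotonicity it suffices to treat $\xi=\xi_*+h<1$. Let
$Y_1:=Y(\cdot,\xi_*+h/2)$ and $Y_2:=Y(\cdot,\xi_*+h)$. Since $u_0$ is
continuous, the set $S:=\{u_0\leq\xi_*+h/4\}$ satisfies $|S|>|\om_0|$. By
uniform continuity and Lemma \ref{lem:local}, $u\leq Y_1+\ep^2$ on $S$. The
conservation of the mass gives
$$
|\om|-2|\om_0|\leq|S|(Y_1+\ep^2)+|\om|-|S| .
$$
Hence $1+Y_1\geq\eta$ on $[0,\ep^{-3/4}]$ for some $\eta=\eta(h)>0$, and Lemma
\ref{lem:separation} gives the first estimate. Next,
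$(Z_2)_\tau=(1-a)-v$ and $v/2\leq e^{-2Z_2}\leq v/\eta$. Therefore
$$
v(\tau)\leq C_h\,v(\tau')\exp\Big(-2\int_{\tau'}^\tau(1-a)\Big)
\quad\text{ for }0\leq\tau'\leq\tau .
$$
Integrating in $\tau'$ gives the second estimate, and $\tau'=0$ gives the third.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:continuous}.} Fix
$0<\ell\leq\min(\ell_1,r/C_0)$. Choose $h>0$ so small that
$\{|u_0-\xi_*|<2h\}$ has measure at most $\ell/4$ and is contained in
$\{|d(\cdot,0)|<\ell/2\}$. By Lemma \ref{lem:a}, $1-|a|\geq c_1\sqrt\ep$ for
$\tau\geq1$. Hence Lemma \ref{lem:select} gives
$v(\ep^{-3/4})\leq C_h\exp(-c_1\ep^{-1/4})$. By Lemma \ref{lem:local}, at time
$t_0=\ep^{5/4}$ we then have $|u-\tilde u(\cdot,0)|\leq\ep$ on
$\{|u_0-\xi_*|\geq2h\}$. For small $\ep$, \eqref{hyp} follows and
$\omega(\ell)=\sqrt\ep$. We conclude by Proposition \ref{prop:propagation}. \qed

\section{The optimal error estimate}\label{s:optimal}

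We now work under the assumptions of Theorem \ref{th:optimal}, and for
$\tau\leq\ep^{-3/4}$. Let $P$ be the image of the Lebesgue measure of $\om$
under $u_0$. On a small interval $I:=[\xi_*-h_0,\xi_*+h_0]\subset(-1,1)$, and on
a neighborhood of it, $P$ has the positive $C^1$ density
$\rho(\xi)=\int_{\{u_0=\xi\}}|\nabla u_0|^{-1}$. We define
$$
J(\tau,\xi):=\exp\int_0^\tau(1-Y^2),\qquad\Sigma(\tau):=\sup_{|\xi|<1}J(\tau,\xi).
$$
The function $\Sigma$ is continuous and nondecreasing, with
$1\leq\Sigma\leq e^\tau$. Differentiating $Z_\tau=Y-a$ in $\xi$, we see that
\begin{equation}\label{Yxi}
Y_\xi=\frac{1-Y^2}{1-\xi^2}\,J\quad\text{ for }|\xi|<1 .
\end{equation}
Finally we set
$$
\bar B:=\int(1-Y^2)\,dP,\qquad\bar a:=\frac1{\bar B}\int Y(1-Y^2)\,dP,\qquad
E:=\int Y\,dP-m_0 .
$$

\subsection{The effect of diffusion}

\begin{lem}[Comparison with the equation without diffusion]\label{lem:diffusion}
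Let $\sigma(\tau):=C_2\ep^2\int_0^\tau\big(1+\int_0^{\tau'}\Sigma\big)d\tau'$,
with $C_2$ large enough. As long as $\sigma\leq h_0/4$,
\begin{equation}\label{sandwich}
Y(\tau,u_0-\sigma)\leq u\leq Y(\tau,u_0+\sigma),
\end{equation}
\begin{equation}\label{errors}
\|u-Y(\tau,u_0)\|_1+|E|\leq C\sigma,\qquad\bar B\geq c/\Sigma,\qquad
|a-\bar a|\leq C\sigma\Sigma .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Fu}, $(\ln Y_\xi)_\tau=F_u(Y,a)\leq4(1-|Y|)_+$. By Lemma
\ref{lem:select}, it follows that $Y_\xi\leq C$ for $|\xi-\xi_*|\geq h_0/2$,
$|\xi|\leq2$. With \eqref{Yxi}, we get $Y_\xi\leq C\Sigma$ for all $|\xi|\leq2$.
Hence
$$
|Y_{\xi\xi}/Y_\xi|=\Big|\int_0^\tau F_{uu}(Y,a)Y_\xi\Big|\leq C\int_0^\tau\Sigma .
$$
The functions $Y(\tau,u_0\pm\sigma)$ satisfy the Neumann condition, and
$$
\ep^2\cN Y(\tau,u_0\pm\sigma)=Y_\xi\Big(\pm\sigma_\tau-\ep^2\Delta u_0
-\ep^2|\nabla u_0|^2\,Y_{\xi\xi}/Y_\xi\Big)
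$$
has the sign $\pm$ if $C_2$ is large. This proves \eqref{sandwich}.

For $|r|\leq h_0/4$ we have $\int Y_\xi(\tau,\xi+r)\,dP(\xi)\leq C$, because
$\rho$ is bounded on $I$ and the integrand is bounded outside $I$. Integrating
over $|r|\leq\sigma$ bounds $\|u-Y(\tau,u_0)\|_1$. It also bounds $E$, since
$\int u=m_0$.

By \eqref{Yxi}, $\bar B\geq c\Sigma^{-1}\int_IY_\xi\,d\xi$. The last integral is
bounded below: for large $\tau$ by Lemma \ref{lem:select}, and for bounded
$\tau$ because $Y_\xi\geq e^{-4\tau}$. Finally,
$$
(a-\bar a)\bar B=\int_\om\big(F(u,a)-F(Y(\tau,u_0),a)\big)=O(\sigma),
$$
since $\int F(u,a)=0$.
\end{proof}

\subsection{A conservation law}
The next lemma is a form of the classical exponential representation
\cite{AD}. We include the short proof.

\begin{lem}[The mean as an average of phases]\label{lem:phase}
Let $Q\neq0$ be a finite positive measure on $[-1,1]$ and
$G(z):=\int(z-y)^{-1}dQ(y)$ for $\operatorname{Im}z>0$. Then
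$\alpha(y):=-1-\frac2\pi\arg G(y+i0)\in[-1,1]$ is defined for almost every $y$,
and
$$
\frac{\int y\,dQ}{\int dQ}=\frac12\int_{-1}^1\alpha(y)\,dy .
$$
Near a point where $Q$ has a positive $C^1$ density $n$, the function $\alpha$
is H\"older continuous with exponent $\frac12$, and
$$
\tan\frac{\pi\alpha(y)}2=\frac1{\pi n(y)}\ {\rm p.v.}\!\int\frac{dQ(y')}{y'-y}.
$$
\end{lem}

\begin{proof}
The harmonic function $\arg G$ takes its values in $(-\pi,0)$. Its boundary
values are $0$ on $(1,\infty)$ and $-\pi$ on $(-\infty,-1)$. Thus
$$
(z+1)G(z)=Q([-1,1])\exp\int_{-1}^1\frac{1+\alpha(y)}{2(z-y)}\,dy ,
$$
because the two sides have the same limit at infinity, and their arguments are
bounded harmonic functions with the same boundary values. The first formula
follows by comparing the coefficients of $1/z$. The rest follows from Plemelj's
formula $G(y+i0)={\rm p.v.}\int(y-y')^{-1}dQ(y')-i\pi n(y)$ and from the local
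H\"older continuity of the Hilbert transform of a $C^1$ function.
\end{proof}

We apply this lemma to the image $Q^\tau$ of the measure $(1-Y^2)\,dP$ under
$Y(\tau,\cdot)$, whose mean is $\bar a(\tau)$. We write $\alpha(\tau,\xi)$ for
the value of the corresponding function $\alpha$ at the point $Y(\tau,\xi)$. By
\eqref{a-star}, $\alpha(0,\xi_*)=a_*$. The key fact is that $\alpha(\tau,\xi)$
would not depend on $\tau$ if the mass defect $E$ were zero.

\begin{lem}[Identification of the multiplier]\label{lem:identification}
As long as $\sigma\leq h_0/4$,
\begin{equation}\label{a-astar}
|a-a_*|\leq CR+C\sigma\Sigma,\qquad
R(\tau):=\int_{-1}^1\frac{|Y(\tau,\xi)-\sgn(\xi-\xi_*)|}{|\xi-\xi_*|^{1/2}}\,d\xi .
\end{equation}
\end{lem}

\begin{proof}
Let $\xi\in I$, and let $\xi'\neq\xi$ be in $[-1,1]$. Write $Y=Y(\tau,\xi)$,
$J=J(\tau,\xi)$ and $X=Y(\tau,\xi')$. We have
\begin{gather*}
(1-X^2)_\tau=-2X(X-a)(1-X^2),\qquad J_\tau=(1-Y^2)J,\\
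(X-Y)_\tau=(X-Y)\big(1+a(X+Y)-X^2-XY-Y^2\big).
\end{gather*}
Since
$$
-2X(X-a)+(1-Y^2)-\big(1+a(X+Y)-X^2-XY-Y^2\big)=-(X-Y)(X-a),
$$
we obtain
$$
\partial_\tau\Big(J\,\frac{1-X^2}{X-Y}\Big)=-J\,X_\tau .
$$
We integrate this in time, then against $dP(\xi')$ over $|\xi'-\xi|>r$, and let
$r\to0$. The smooth change of variable $\xi'\mapsto X$ does not affect the
principal value. By \eqref{Yxi}, the density of $Q^\tau$ at the point $Y$ is
$(1-\xi^2)\rho(\xi)/J$. Lemma \ref{lem:phase} therefore gives
\begin{equation}\label{conservation}
\tan\frac{\pi\alpha(\tau,\xi)}2=\tan\frac{\pi\alpha(0,\xi)}2
-\frac1{\pi(1-\xi^2)\rho(\xi)}\int_0^\tau J\,E_\tau .
\end{equation}
As $J$ increases in $\tau$ and $E(0)=0$, an integration by parts bounds the last
integral by $2\Sigma\sup_{[0,\tau]}|E|\leq C\sigma\Sigma$. Hence
$$
|\alpha(\tau,\xi)-a_*|\leq C|\xi-\xi_*|^{1/2}+C\sigma\Sigma
$$
for $\xi\in I$. This also holds for almost every $\xi\notin I$, since
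$|\alpha|\leq1$. Now $\bar a-a_*=\frac12\int_{-1}^1(\alpha-a_*)Y_\xi\,d\xi$, and
$\int_{-1}^1|\xi-\xi_*|^{1/2}Y_\xi\,d\xi=R/2$ by parts. We conclude with
\eqref{errors}.
\end{proof}

\subsection{Expansion around the unstable trajectory}

\begin{lem}[Expansion and decay]\label{lem:expansion}
Assume that $|a|\leq\beta<1$ on $[0,\tau]$, and define $\gamma>0$ by
$1+\gamma=2/(1+\beta)$. Let $\zeta\in(-1,1)$ be such that $Y(\tau,\zeta)=0$, and
set $Y^0:=Y(\cdot,\zeta)$, $J^0:=J(\cdot,\zeta)$. Then $|Y^0|\leq\beta$ and
$J^0\leq\Sigma\leq C_\beta J^0$ on $[0,\tau]$. Moreover, for $|\xi|\leq1$,
\begin{equation}\label{tail0}
|Y(\tau,\xi)-\sgn(\xi-\zeta)|\leq C_\beta\big(1+\Sigma(\tau)|\xi-\zeta|\big)^{-1-\gamma}.
\end{equation}
\end{lem}

\begin{proof}
A solution which leaves $[-\beta,\beta]$ does not come back before time $\tau$,
so $|Y^0|\leq\beta$. By symmetry we may assume $\zeta<\xi<1$. Let $Z^0=\artanh
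Y^0$ and $D=Z-Z^0$. By \eqref{D},
$$
\big(\ln(J/J^0)\big)_\tau=-(Y+Y^0)D_\tau .
$$
Since $Y+Y^0\geq0$ as soon as $D\geq2\artanh\beta$, we get
$\ln(J/J^0)\leq4\artanh\beta$. Again by \eqref{D},
$$
(\ln\sinh D)_\tau=1-YY^0=(\ln J^0)_\tau-Y^0D_\tau\geq(\ln J^0)_\tau-\beta D_\tau .
$$
Thus $e^{(1+\beta)D}\geq J^0\sinh D(0)\geq J^0(\xi-\zeta)$. At time $\tau$ we
have $Z=D$, so $1-Y\leq2e^{-2D}$, and \eqref{tail0} follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:optimal}}\ \medskip

\noindent{\bf Step 1: the multiplier stays in a compact subset of $(-1,1)$.} By
Lemma \ref{lem:select}, $R(\tau)\leq Ch^{1/2}+C_h/(1+\tau)$ for each fixed
$h>0$. We can therefore fix $\tau_0\geq1$, independent of $\ep$, such that for
$\tau_0\leq\tau\leq\ep^{-3/4}$ the term $CR$ in \eqref{a-astar} is at most
$(1-|a_*|)/4$ and
\begin{equation}\label{signs}
Y(\tau,\xi_*-h_0/2)<0<Y(\tau,\xi_*+h_0/2).
\end{equation}
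On $[0,\tau_0]$, Lemma \ref{lem:a} and \eqref{B} give
$1-|a|\geq B(0)e^{-4\tau_0}/(2|\om|)$. We fix $\beta<1$, independent of $\ep$,
such that $\beta>(1+|a_*|)/2$ and $\beta>|a|$ on $[0,\tau_0]$.

Let $k\in(0,1)$ be a small constant. Until it is fixed, at the end of Step 2,
the other constants do not depend on it. Let
$[0,\tau_1]\subset[0,\ep^{-3/4}]$ be the largest interval on which
$|a|\leq\beta$ and $\Sigma\leq k/\ep$. For small $\ep$ we have $\tau_1>\tau_0$.
By Lemma \ref{lem:expansion},
\begin{equation}\label{growth}
\Sigma(\tau')\leq Ce^{-(1-\beta^2)(\tau-\tau')}\Sigma(\tau)
\quad\text{ for }0\leq\tau'\leq\tau\leq\tau_1 .
\end{equation}
Consequently $\tau_1\leq C|\ln\ep|$ and, on $[0,\tau_1]$,
\begin{equation}\label{sigma}
\sigma\leq C\ep^2\Sigma\leq Ck\ep,\qquad\sigma\Sigma\leq C\ep^2\Sigma^2\leq Ck^2 .
\end{equation}
For $k$ small, \eqref{a-astar} then gives $|a|\leq(1+|a_*|)/2<\beta$ on
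$[\tau_0,\tau_1]$. It follows that $\Sigma(\tau_1)=k/\ep$.

\medskip

\noindent{\bf Step 2: the growth of $\Sigma$.} Let $\tau\in[\tau_0,\tau_1]$, and
let $\zeta$ be as in Lemma \ref{lem:expansion}. By \eqref{signs},
$|\zeta-\xi_*|\leq h_0/2$, so \eqref{tail0} gives
$\int|Y-\sgn(\xi-\zeta)|\,dP\leq C/\Sigma$. On the other hand, by \eqref{H},
$$
\int Y\,dP=\int\sgn(\xi-\xi_*)\,dP+E,\qquad|E|\leq C\sigma\leq C/\Sigma .
$$
As $\rho\geq c$ on $I$, we deduce $|\zeta-\xi_*|\leq C/\Sigma$. Therefore
\begin{equation}\label{tail}
|Y(\tau,\xi)-\sgn(\xi-\xi_*)|\leq C\big(1+\Sigma(\tau)|\xi-\xi_*|\big)^{-1-\gamma}
\quad\text{ for }|\xi|\leq1 .
\end{equation}
This is trivially true for $\tau\leq\tau_0$ as well. In particular
$R\leq C\Sigma^{-1/2}$, and
\begin{equation}\label{a-final}
|a-a_*|\leq C\Sigma^{-1/2}+C\ep^2\Sigma^2\quad\text{ on }[0,\tau_1].
\end{equation}
By \eqref{growth}, this implies $\int_0^{\tau_1}|a-a_*|\leq C$. Since
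$Y^0-a_*=Z^0_\tau+(a-a_*)$, we get
$$
(1-a_*^2)\tau-\ln J^0(\tau)=\int_0^\tau(Y^0+a_*)(Y^0-a_*)
=\Big[\ln\cosh Z^0+a_*Z^0\Big]_0^\tau+O(1).
$$
The bracket is bounded because $|Y^0|\leq\beta$. We have proved that
\begin{equation}\label{Sigma}
c\,e^{(1-a_*^2)\tau}\leq\Sigma(\tau)\leq C\,e^{(1-a_*^2)\tau}
\quad\text{ on }[0,\tau_1].
\end{equation}
Moreover, by \eqref{B}, \eqref{errors} and \eqref{sigma},
\begin{equation}\label{lower}
2\|u-\tilde u\|_1\geq B\geq\bar B-C\sigma\geq(c-Ck^2)/\Sigma
\quad\text{ on }[0,\tau_1].
\end{equation}
We now fix $k$ so small that $c-Ck^2>0$ in \eqref{lower} and that \eqref{Sigma}
forces $t_1:=\ep^2\tau_1\leq t_\ep$. By \eqref{Sigma} we also have
$t_\ep-t_1\leq C\ep^2$.

\medskip

\noindent{\bf Step 3: conclusion.} Assertion (ii) follows from \eqref{a-final}
and \eqref{Sigma} for $t\leq t_1$, and it is trivial on $[t_1,t_\ep]$. For
$t\leq t_1$, \eqref{errors} and \eqref{tail} give
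$\|u-\tilde u(\cdot,0)\|_1\leq C/\Sigma$, while
$\|\tilde u(\cdot,t)-\tilde u(\cdot,0)\|_1\leq Ct\leq C\ep$. Together with
\eqref{Sigma}, \eqref{lower} and $1/\Sigma\geq\ep$, this proves (i) on
$[0,t_1]$.

At time $t_1$ we have $\Sigma=k/\ep$, $\sigma\leq C\ep$ and
$\|u-\tilde u\|_1\leq C\ep$. The nondegeneracy of $u_0$ gives
$|u_0-\xi_*|\geq c|d(\cdot,0)|$ in $\om$. Hence there is $M_0$ such that, for
$M\geq M_0$, \eqref{sandwich}, \eqref{tail} and $|u|\leq1$ yield
$$
|u-\tilde u|(\cdot,t_1)\leq CM^{-1-\gamma}\leq c_0/M
\quad\text{ on }\{|d(\cdot,t_1)|\geq M\ep\}.
$$
Increasing $M_0$ if necessary, we see that \eqref{hyp} holds at time $t_1$ with
$\ell=M\ep$. Proposition \ref{prop:propagation} with $M=\max(M_0,1/\eta)$ proves
(iii). With $M=M_0$ it proves the upper bound in (i) on $[t_1,T]$. On this
interval the exponential in (i) is $O(\ep)$, so the lower bound follows from
\eqref{B} and Lemma \ref{lem:a}. \qed

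\section{Second order accuracy}\label{s:second}

We prove Theorem \ref{th:second} by adding to the barriers the second order term
of the inner expansion of \cite{AA}. Since $\int_\R s\theta'^2=0$, the function
$$
\psi(s):=\theta'(s)\int_0^s\theta'(r)^{-2}\int_{-\infty}^ry\,\theta'(y)^2\,dy\,dr
$$
decays exponentially together with its derivatives. It solves
$\psi''+(1-3\theta^2)\psi=s\theta'$. We take $t_0=0$ in \eqref{mu} and set
$$
V^\pm:=\theta(s_\pm)+\ep^2b\,\psi(s_\pm),\qquad U^\pm:=V^\pm\pm q(t).
$$
Here, for a large constant $C_3$, the functions $q$ and $p$ solve
\begin{align*}
q'+\frac q{2\ep^2}&=C_3(\ep+|a|),&q(0)&=C_3\ep^2,\\
p'&=\|b\|_\infty(|\mu|+p)+\frac{5q}\ep,&p(0)&=0 .
\end{align*}
Then $U^-\leq g\leq U^+$ at time $0$, and $q\leq C\ep^2$ at all times. By
\eqref{coarea}, $|m-m_0|\leq C\ep^2$ and $|a(0)|\leq C\ep$. Let
$[0,t_1]\subset[0,T]$ be the largest interval on which $|\mu|+p\leq\ep$ and
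$|a|\leq\frac12$. There we have $p'\leq C\ep$, so $\ep p'+q\leq\ep$ for small
$\ep$.

We use \eqref{Ntheta}, the identity $\hd=\ep s+\mu\mp p$ and the bound
$\ep|\mu'|\leq C(\ep+|a|)$. They give
\begin{align*}
\cN V^\pm&=\frac{\theta'}\ep\big(b\,\hd\pm p'\big)
-b\big(\psi''+(1-3\theta^2)\psi\big)+O(\ep+|a|)\\
&=\frac{\theta'}\ep\big(b(\mu\mp p)\pm p'\big)+O(\ep+|a|).
\end{align*}
Moreover
$F(U^\pm,a)-F(V^\pm,a)=F(\theta\pm q,a)-F(\theta,a)+O(\ep^2q)$. By \eqref{Fq}
with $\delta=\frac12$, we obtain $\pm\cN U^\pm\geq(C_3-C)(\ep+|a|)$, where $C$
does not depend on $C_3$. For $C_3$ large, $U^-\leq u\leq U^+$ on $[0,t_1]$.

Lemma \ref{lem:mass} now gives $|\mu|\leq p+C\ep^2$ and
$\|u-\theta(\hd/\ep)\|_1\leq C(p+\ep^2)$. By \eqref{coarea}, the numerator of
$a$ in \eqref{def-a} is $O(p+\ep^2)$. The denominator is at least $c\ep$,
because the barriers keep $u$ away from $\pm1$ where $|d|\leq\ep$. Hence
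$\ep|a|\leq C(p+\ep^2)$. Integrating the equation for $q$, we find
$$
\frac1\ep\int_0^tq\leq C\ep^2+C\int_0^t\ep|a|,\qquad\text{and so}\qquad
p(t)\leq C\ep^2+C\int_0^tp .
$$
By Gronwall's lemma, $|\mu|+p\leq C\ep^2$ and $|a|\leq C\ep$. Therefore $t_1=T$,
and the theorem follows from $U^-\leq u\leq U^+$. \qed

\section{Counterexamples}\label{s:counter}

\noindent{\bf Proof of Proposition \ref{prop:counter} (i).} Let
$\eta:=M\sqrt\ep$ with $M$ large; the constants below do not depend on $M$. We
take $g=-1$ in $\om_0$, $g=1-2\eta$ for $|x-x_0|\leq\ep^{1/3}$, and $g=1-\eta$
where $d(x,0)\geq\ep$ and $|x-x_0|\geq2\ep^{1/3}$. In the two remaining regions
we interpolate continuously between the neighboring values. Let
$Y_1:=Y(\cdot,1-2\eta)$ and $Y_2:=Y(\cdot,1-\eta)$.

For $\tau\leq\ep^{-1/2}$, and $r$ a large multiple of $\sqrt\ep$, the error in
Lemma \ref{lem:local} is at most $\ep$. Hence $|u(x_0,\tau)-Y_1|\leq\ep$.
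Moreover, except on a set of measure $C\sqrt\ep$, the solution is within $\ep$
of $-1$ in $\om_0$ and within $\ep$ of $Y_2$ outside $\om_0$. The conservation
of the mass gives $|Y_2-(1-\eta)|\leq C\sqrt\ep\leq\eta/2$, so that
$$
\int_0^{\ep^{-1/2}}(1-Y_2)\geq\frac M2 .
$$
Since $D(0)\geq\frac12\ln2$, Lemma \ref{lem:separation} shows that, for $M$
large, $Y_1$ cannot stay above $-\frac12$ on $[0,\ep^{-1/2}]$. Thus $u(x_0,\cdot)$
becomes negative before $t=\ep^{3/2}$. \qed

\medskip

\noindent{\bf Proof of Proposition \ref{prop:counter} (ii).} Let
$\om_0=\{|x|<R_0\}$, so that $\tilde u$ is stationary. Fix $R_1>R_0$ with
$\{|x|\leq R_1\}\subset\om$. For small $h>0$, consider
$\om^h:=\om_0\cup\{R_1-h<|x|<R_1\}$. Under \eqref{flow}, its three radii
$r_0<r_1<r_2$ satisfy
$$
r_0'=\bar\kappa-\frac{N-1}{r_0},\qquad r_1'=-\bar\kappa-\frac{N-1}{r_1},\qquad
r_2'=\bar\kappa-\frac{N-1}{r_2},
$$
where
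$$
\bar\kappa=(N-1)\,\frac{r_0^{N-2}-r_1^{N-2}+r_2^{N-2}}{r_0^{N-1}+r_1^{N-1}+r_2^{N-1}} .
$$
Hence this flow is smooth on an interval $[0,T']$ independent of $h$, and there
$(r_2-r_1)'\geq2\bar\kappa\geq c>0$. Its step function $\tilde u^h$ therefore
satisfies $\|(\tilde u^h-\tilde u)(\cdot,t)\|_1\geq ct$, with $c$ independent of
$h$.

For each $n\geq2$ we choose $h\leq1/n$ and a continuous datum $u_0^n$ satisfying
\eqref{H} for the set $\om^h$ and the level $\xi_*=1-1/n$. We require that
$u_0^n=-1$ for $|x|\leq R_0-h$ and $u_0^n\geq1-2/n$ for $|x|\geq R_0$. This is
possible for $h$ small. Indeed, the mass condition reads
$$
\int_{\om^h}(1+u_0^n)=\int_{\om\setminus\om^h}(1-u_0^n).
$$
The left-hand side is positive and $O(h)$, and the right-hand side can be given
any value in $(0,|\om\setminus\om^h|/n)$.

By Theorem \ref{th:continuous}, there is a sequence $\ep_n\downarrow0$ such
that, for $\ep\leq\ep_n$, the solution starting from $u_0^n$ is within $1/n$ of
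$\tilde u^h$ in $L^1(\om)$ for $1/n\leq t\leq T'$. The data $\gep:=u_0^n$ for
$\ep_{n+1}<\ep\leq\ep_n$ have the required properties. \qed

\end{document}
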